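\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\aone}{{\mathbb A}^1}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\V}{{\mathscr V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ga}{{\mathbb G}_{\bf a}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ostvaer}{{\char31}stv{\ae}r}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Syzygy bundles on contractible smooth schemes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
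\maketitle

\begin{abstract}
We give a short proof of the theorem of Asok and Doran on vector
bundles over $\aone$-contractible unipotent quotients. They obtain
non-trivial bundles on strictly quasi-affine quotients from higher
algebraic K-theory. We write such a bundle down: it is the sheaf of
relations among the equations of one boundary point. It is non-trivial
because the residue field of a local ring of dimension at least three
has no free resolution of length two. Contractibility serves only to
exclude surfaces. The argument does not need the closure to be smooth,
and a variant of it gives non-trivial bundles of every rank $\geq 2$.
\end{abstract}

\section{Introduction}
This note concerns vector bundles on smooth schemes that are
contractible in the $\aone$-homotopy category of \cite{MV}. Asok and
Doran constructed many such schemes as quotients of affine space by
unipotent groups \cite{AD1}, and then showed that these quotients can
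carry non-trivial vector bundles, unlike contractible manifolds. Our
purpose is to give a simpler proof of their result (\cite{AD} Theorem
1.2). We write $\V_n(X)$ for the set of isomorphism classes of rank $n$
vector bundles on $X$.

\begin{thm}
\label{thm:main}
Let $X$ be a smooth affine $\aone$-contractible scheme of finite type
over a field $k$, and let a split connected unipotent group $U$ act on
$X$ freely and everywhere stably.
\begin{itemize}
\item[i)] There is a quotient scheme $X/U$, and it is smooth,
quasi-affine and $\aone$-contractible.
\item[ii)] When $X/U$ is affine, pull-back gives a bijection
$\V_n(X/U) \to \V_n(X)$ for all $n \geq 1$.
\item[iii)] When $X/U$ is affine and $X$ is an affine space, all vector
bundles on $X/U$ are trivial.
\item[iv)] When $X/U$ has a quasi-affine closure with a boundary
component of codimension $\geq 2$, there are non-trivial vector bundles
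on $X/U$ of every sufficiently large rank.
\end{itemize}
\end{thm}

\begin{rem}
In \cite{AD}, part (iv) has two further hypotheses. One is that $X/U$
is not affine, which is automatic. The other is that the closure is
smooth, which Remark 2.5 there predicts to be unnecessary.
\end{rem}

\subsubsection*{The two proofs}
The substance of the theorem is (iv). The proof in \cite{AD} looks for
a non-trivial bundle on the closure $\Yb$ of $Y = X/U$. It computes
$K_0(Y)$ and $K_1(Y)$ from the representability of K-theory in the
$\aone$-homotopy category, identifies K-theory with $G$-theory, and
applies Quillen's localization sequence to find a class in $K_0(\Yb)$.
From this class it extracts a bundle, whose restriction to $Y$ is then
shown to be non-trivial.

It is easier to find a bundle on $Y$ that does {\em not} extend to a
bundle on $\Yb$, because this can be checked in a single local ring. If
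$f_1,\ldots,f_r$ generate the ideal of a suitable boundary point, then
$$
\E = \ker\bigl((f_1,\ldots,f_r): \O_Y^{\,r} \longrightarrow \O_Y\bigr)
$$
will do as soon as $\dim Y \geq 3$. The verification (Lemma
\ref{lem:syzygy}) uses only the extension of regular functions in
codimension two and, for a smooth closure, the Koszul complex. It
involves no K-theory and no homotopy theory. In dimension $\leq 2$ the
hypothesis of (iv) is never satisfied, since a contractible variety has
no punctures; this is a three-term exact sequence in \'etale cohomology
(Lemma \ref{lem:puncture}).

Parts (i)--(iii) are short deductions from standard theorems, and we
prove them along the lines of \cite{AD1,AD}. As in \cite{AD}, we quote
the theorems of Lindel and of Quillen--Suslin for (ii) and (iii); for
trivial $U$, part (iii) is the Quillen--Suslin theorem itself. The
proof of Theorem \ref{thm:main} is complete at the end of \S
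\ref{s:proof}. The last two sections contain supplements: in \S
\ref{s:bounds} we show that ``sufficiently large'' can be replaced by
``$\geq 2$'', and in \S \ref{s:comments} we discuss the boundary
hypothesis.

\subsubsection*{Related results}
Syzygies of the residue field are classical examples of bundles on the
punctured spectrum of a regular local ring; see Horrocks
\cite{Horrocks}. Doran and Yu (\cite{DY} \S\S 4--5) use bundles of this
kind on punctured affine spaces to exhibit the failure of homotopy
invariance. Our observation is that this construction accounts for all
of Theorem \ref{thm:main} (iv). Lemma \ref{lem:puncture} is the familiar
fact that an acyclic variety is connected at infinity. Compare Fujita's
lemma that contractible smooth complex surfaces are affine (\cite{Za}
Lemma 2.1), and the work on $\aone$-contractible surfaces in
\cite{DMO}.

\subsubsection*{Conventions and Definitions}
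Schemes are separated $k$-schemes, and varieties are reduced schemes of
finite type. A smooth variety $Y$ is $\aone$-contractible if $Y \to
\Spec k$ is an $\aone$-weak equivalence; it is then connected, hence
irreducible. A {\em closure} of $Y$ is a variety $\Yb$ containing $Y$ as
a dense open subscheme. Its {\em boundary} is $\Yb \setminus Y$, and
``component'' means irreducible component. For a function $f$ on a
scheme $T$, we write $T_f$ for the locus where $f$ is invertible.

The group $U$ is an iterated extension of copies of $\ga$, so its
underlying scheme is an affine space. Its action on an affine variety
$X$ is {\em free} if $U \times X \to X \times X$ is a closed immersion.
To define stability, embed $U$ in $G = GL_N$ and let $P = G *_U X$ be
the quotient of $G \times X$ by $u \cdot (g,x) = (gu^{-1},ux)$. By
descent, $P$ is a $G$-variety, affine over $G/U$. The action on $X$ is
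{\em everywhere stable} if all geometric points of $P$ are properly
stable in Mumford's sense for the trivial linearization of $\O_P$ (see
\cite{AD1} \S 3). In that case $P$ is covered by affine open sets $P_f$,
with $f \in \O(P)^G$, in which all orbits are closed.

\section{Syzygies and $U$-torsors}
\label{s:proof}
We first recall two standard facts about $U$-torsors, and then construct
the bundle.

\subsubsection*{The quotient: existence and local triviality}

\begin{lem}
\label{lem:quotient}
If $U$ acts freely and everywhere stably on an affine variety $X$, then
$X$ is a $U$-torsor over a quasi-affine variety $Y$.
\end{lem}

\begin{proof}
The stable locus of a reductive group action has a geometric quotient of
finite type (\cite{GIT} Theorem 1.10, with Appendix 1 for positive
characteristic). For $P$, this quotient $Y$ is glued from the charts
$\Spec \O(P_f)^G$. Each $f$ descends to $Y$, and $Y_f$ is the
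corresponding affine chart, so $Y$ is quasi-affine (\cite{EGA} 5.1.2).

The base change of $G \times P \to P \times P$ along the faithfully flat
map $(G \times X)^2 \to P \times P$ is the product of $G \times G$ with
the closed immersion $U \times X \to X \times X$. Hence $G$ acts freely
on $P$. A geometric quotient by a free action is a torsor (\cite{GIT}
Proposition 0.9). Thus $Y$ represents the fppf quotient sheaf $P/G =
X/U$, and $X \to Y$ is a $U$-torsor.
\end{proof}

\begin{lem}
\label{lem:trivial}
If $H^1(T,\O_T) = 0$, then every $U$-torsor over the scheme $T$ is
trivial.
\end{lem}

\begin{proof}
If $U \neq 1$, choose a split normal subgroup $U'$ with $U/U' \cong
\ga$. The sequence of pointed sets $H^1(T,U') \to H^1(T,U) \to
H^1(T,\O_T)$ is exact, and we conclude by induction on $\dim U$.
\end{proof}

\subsubsection*{Dimension at least three: the syzygies of a boundary point}

\begin{lem}
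\label{lem:syzygy}
Let $\Yb$ be an irreducible normal quasi-affine variety of dimension $d
\geq 3$, and let $j: Y \hookrightarrow \Yb$ be an open subscheme whose
complement is non-empty and of codimension $\geq 2$. There is a vector
bundle $\E$ on $Y$ such that $\E \oplus \O_Y^{\,s}$ is non-trivial for
every $s \geq 0$.
\end{lem}

\begin{proof}
Pick a closed point $z \in \Yb \setminus Y$. Since $\Yb$ is
quasi-affine, the ideal sheaf of $z$ is generated by global functions
$f_1,\ldots,f_r$. They give an exact sequence
\begin{equation}
\label{eq:syzygy}
0 \longrightarrow \K \longrightarrow \O_{\Yb}^{\,r}
\xrightarrow{\ (f_1,\ldots,f_r)\ } \O_{\Yb} \longrightarrow k(z)
\longrightarrow 0.
\end{equation}
The middle map is surjective over $Y$, so $\E = \K|_Y$ is a vector
bundle. By normality $j_*\O_Y = \O_{\Yb}$, and $j_*$ preserves kernels,
so $j_*\E = \K$.

Suppose $\E \oplus \O_Y^{\,s}$ is trivial. Applying $j_*$, we find that
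$\K \oplus \O_{\Yb}^{\,s}$ is free. The stalk of \eqref{eq:syzygy} at
$z$ is then a free resolution of length $2$ of the residue field of the
$d$-dimensional local ring $\O_{\Yb,z}$. No such resolution exists. If
the ring is regular, the Koszul complex gives
$\operatorname{Tor}_d(k(z),k(z)) \neq 0$, and $d \geq 3$. If it is not
regular, its residue field has no finite free resolution at all, by
Serre's theorem (\cite{BH} Theorem 2.2.7).
\end{proof}

\subsubsection*{Dimension two: absence of punctures}

\begin{lem}
\label{lem:puncture}
Let $\Yb$ be a quasi-affine closure of a smooth $\aone$-contractible
variety $Y$. If the boundary $Z$ is finite, then it is empty.
\end{lem}

\begin{proof}
We may assume $d = \dim Y \geq 1$. Extend scalars to $\bar{k}$, which
preserves $\aone$-contractibility (see e.g., \cite{DMO} Proposition
1.7), and take \'etale cohomology with coefficients in $\Z/\ell$ for a
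prime $\ell$ invertible in $k$. Consider the exact sequence
$$
H^0_c(\Yb) \longrightarrow H^0_c(Z) \longrightarrow H^1_c(Y).
$$
The left term vanishes, because a quasi-affine scheme of pure dimension
$d \geq 1$ has no complete connected component. The right term is
Poincar\'e dual to $H^{2d-1}(Y)$ (\cite{Milne} VI \S 11), which vanishes
because $\aone$-weak equivalences induce isomorphisms on
$\Z/\ell$-cohomology (\cite{Isaksen} \S 2). Hence $H^0_c(Z) = 0$, and a
finite $Z$ must be empty.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Lemma \ref{lem:quotient} gives a $U$-torsor $q: X \to Y = X/U$ with $Y$
quasi-affine. As $q$ is smooth and surjective and $X$ is smooth, $Y$ is
smooth. By Lemma \ref{lem:trivial}, $q$ is trivial over each affine open
subset of $Y$. A Zariski locally trivial bundle of affine spaces is an
$\aone$-weak equivalence (\cite{MV} \S 3 Example 2.3), so $Y$ is
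$\aone$-contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii), (iii)]
If $Y$ is affine, Lemma \ref{lem:trivial} identifies $q$ with a
projection $Y \times {\mathbb A}^e \to Y$. Since $q$ has a section,
$q^*$ is injective on isomorphism classes. This gives (iii), as vector
bundles on affine space are trivial by the Quillen--Suslin theorem
\cite{Quillen}. The surjectivity in (ii) is Lindel's theorem
\cite{Lindel}: for $Y$ smooth and affine over a field, every vector
bundle on $Y \times {\mathbb A}^e$ is pulled back from $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
Delete the boundary components of codimension one from the given closure
$\Yb$. The boundary is now of codimension $\geq 2$, and it is non-empty
by hypothesis. If $\Yb$ is not smooth, replace it by its normalization.
This is finite and surjective over $\Yb$ and an isomorphism over $Y$, so
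it is a quasi-affine closure with the same two properties. By Lemma
\ref{lem:puncture} the boundary has positive dimension, whence $\dim Y
\geq 3$. Lemma \ref{lem:syzygy} now provides a non-trivial bundle $\E
\oplus \O_Y^{\,s}$ in every rank $\geq \operatorname{rk} \E$.
\end{proof}

\begin{rem}
The simplest quotient in \cite{AD1}, first found by Winkelmann, is the
complement of the plane $\{x_1 = x_2 = 0,\ x_5 = -1\}$ in the quadric
$x_1x_4 - x_2x_3 = x_5(x_5+1)$. Here one can take for $\E$ the kernel of
the row $(x_1,x_2,x_3,x_4,x_5+1)$.
\end{rem}

\section{Lower bounds and bundles of small rank}
\label{s:bounds}
In this section $Y = X/U$ satisfies the hypothesis of Theorem
\ref{thm:main} (iv). As in the preceding proof, we fix a normal
quasi-affine closure $\Yb$ whose boundary $Z$ has codimension $\geq 2$
and positive dimension. Varying the boundary point already gives many
bundles (compare \cite{AD} Corollary 3.1).

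\begin{cor}
In every sufficiently large rank, $Y$ has infinitely many pairwise
non-isomorphic vector bundles.
\end{cor}

\begin{proof}
Embed $\Yb$ as a locally closed subscheme of some ${\mathbb A}^r$.
Maximal ideals of $k[x_1,\ldots,x_r]$ are generated by $r$ elements, so
each of the infinitely many closed points $z \in Z$ gives a bundle
$\E_z$ of rank $r-1$. By the proof of Lemma \ref{lem:syzygy}, $z$ is the
unique point at which $j_*(\E_z \oplus \O_Y^{\,s})$ is not locally free.
\end{proof}

Line bundles on $Y$ are trivial (\cite{MV} \S 4 Proposition 3.8), so the
smallest rank one can hope for is $2$. For Winkelmann's example, a
non-trivial rank $2$ bundle is known, and comes from a non-trivial
bundle on the quadric (see \cite{AO} and \cite{DHK}). In general we use
extensions of $\O_Y$ by itself. The next lemma is an elementary form of
a feature of the Serre construction (\cite{Hartshorne} \S 4): the
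resulting sheaf fails to be locally free where the extension class
vanishes.

\begin{lem}
\label{lem:extension}
Let $T$ be a scheme, let $A = \O(T)$, and let $\xi \in H^1(T,\O_T)$ have
annihilator $J \subset A$. Suppose the image of $t \in A$ in $A/J$ is
neither a unit nor a zero divisor. If $\F$ is the extension of $\O_T$ by
$\O_T$ with class $t\xi$, then $\F \oplus \O_T^{\,s}$ is non-trivial for
every $s \geq 0$.
\end{lem}

\begin{proof}
Represent $\xi$ by a cocycle $(c_{ij})$ on an open cover $(T_i)$. A
global section of $\F$ is given by pairs $(a,b_i)$ with $a \in A$, $b_i
\in \O(T_i)$ and $b_i - b_j = atc_{ij}$. Then $at \in J$, so $a \in J$,
so $ac_{ij} = e_i - e_j$ for some $e_i \in \O(T_i)$. The functions $b_i
- te_i$ therefore glue to an element $b \in A$.

The transition matrices of $\F$ have determinant $1$, so the determinant
of two sections $(a,b+te_i)$ and $(a',b'+te'_i)$ is a global function.
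On $T_i$ it equals
$$
(ab' - a'b) + t(ae'_i - a'e_i).
$$
The functions $ae'_i - a'e_i$ agree on overlaps, so this determinant
lies in the proper ideal $J + tA$. By Laplace expansion, so does the
determinant of any $s+2$ global sections of $\F \oplus \O_T^{\,s}$. Such
sections can therefore never form a basis.
\end{proof}

The class $\xi$ will exist because $X$ is affine; the same link between
affineness and $H^1$ is used in \cite{ADF} \S 3.2.

\begin{cor}
\label{cor:ranktwo}
There are non-trivial vector bundles on $Y$ of every rank $m \geq 2$.
\end{cor}

\begin{proof}
Choose $f \in \O(\Yb)$ such that $\Yb_f = \Spec A$ is affine and
contains the generic point $\p$ of a positive-dimensional component of
$Z$. Put $T = Y_f$ and $H = H^1(T,\O_T)$; by normality $\O(T) = A$.
Cohomology commutes with localization, so for each prime $\q$ of $A$ the
scheme $T_\q = T \times_{\Spec A} \Spec A_\q$ satisfies $\O(T_\q) =
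A_\q$ and $H^1(T_\q,\O) = H_\q$.

If $\q \subsetneq \p$, then $\q \in T$, so $T_\q = \Spec A_\q$ and $H_\q
= 0$. Suppose also $H_\p = 0$. By Lemma \ref{lem:trivial}, the affine
scheme $X_f \times_{\Spec A} \Spec A_\p$ is then isomorphic to $U \times
T_\p$. Hence $T_\p$ is affine, and so equals $\Spec A_\p$, contradicting
$\p \notin T$. Thus $\p$ is minimal in the support of $H$. As $A$ is
Noetherian, $\p$ is the annihilator of some $\xi \in H$.

The domain $A/\p$ is not a field, so some $t \in A$ maps to a non-zero
non-unit of it. Since $H = H^1(Y,\O_Y)_f$, after multiplying $t$ by a
power of $f$ we may assume that $t\xi$ is the restriction of a class on
$Y$. Let $\F$ be the corresponding extension of $\O_Y$ by $\O_Y$. By
Lemma \ref{lem:extension}, $\F \oplus \O_Y^{\,m-2}$ is non-trivial on
$T$, hence on $Y$.
\end{proof}

\section{Some comments on the hypotheses}
\label{s:comments}
Because singular closures are allowed, the boundary hypothesis holds for
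every non-affine quotient with finitely generated ring of invariants.

\begin{cor}
Let $X$ and $U$ be as in Theorem \ref{thm:main}. If $k[X]^U$ is finitely
generated and $X/U$ is not affine, then $X/U$ has non-trivial vector
bundles of every rank $\geq 2$.
\end{cor}

\begin{proof}
The ring $A = k[X]^U = \O(X/U)$ is normal, and $\Spec A$ is a closure of
$X/U$ with non-empty boundary. For each prime divisor $D$ of $\Spec A$,
some rational function has a pole along $D$ and no other poles. If $D$
lay in the boundary, this function would be regular on $X/U$ without
belonging to $A$. So the boundary has codimension $\geq 2$, and
Corollary \ref{cor:ranktwo} applies.
\end{proof}

\begin{rem}
Asok and Doran expect that every non-affine $X/U$ has a non-trivial
vector bundle (\cite{AD} Remark 1.4). This goes beyond their theorem,
and we do not settle it when $k[X]^U$ is not finitely generated.
\end{rem}

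\begin{rem}
Some use of contractibility, such as Lemma \ref{lem:puncture}, is needed
in any proof of Theorem \ref{thm:main} (iv). The quotient $SL_2/\ga =
{\mathbb A}^2 \setminus \{0\}$ satisfies all the other hypotheses, and
all its vector bundles are trivial (\cite{AD} Remark 1.3). Lemma
\ref{lem:syzygy} shows that such examples occur only in dimension two.
\end{rem}

\end{document}
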